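\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pth}{path}

\title{On the Hardness of Approximating Interference in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the minimum (maximum receiver-centric) interference of a connected network on $n$ given points in the plane can be approximated. Unless NP has quasi-polynomial time algorithms, the following hold for every $\eps>0$: (1)~no efficient algorithm distinguishes point sets that have a network of constant interference from point sets on which every network has interference at least $(\log n)^{2/5-\eps}$; (2)~the same is true when one-way links are allowed; and (3)~discrete machine minimization, the scheduling problem from which we reduce, cannot be approximated within $(\log n)^{2/3-\eps}$. These improve hardness factors of $4/3$ (Buchin 2008), $6/5$ (Brise et al.\ 2014) and $\Omega(\log\log n)$ (Chuzhoy and Naor 2004), respectively.
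\end{abstract}

\section{Introduction}

Von Rickenbach et al.\ \cite{vR05} measure a wireless network by the largest number of transmission ranges that contain a single node. The order of this quantity is known for worst-case point sets in the plane \cite{vR05,ht08}, and Devroye and Morin \cite{dm12} show that it is very small for random ones. A network designer, however, has one particular point set and wants a network that is nearly as good as that set allows. Locher, von Rickenbach, and Wattenhofer \cite{lrw08} list this task among the basic open problems on sensor networks. Buchin \cite{b08} proves that its exact version is NP-hard and asks for the gap between his lower bound and the known algorithms to be narrowed.

When distances are arbitrary, logarithmic hardness follows from set cover \cite{bp06}. One might hope that the plane is much easier. Disks cannot represent arbitrary set systems, and any two nodes can be joined directly while adding at most two to the interference anywhere. Such shortcuts threaten any reduction with a large gap.

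We show that the problem nevertheless remains hard to approximate within a power of $\log n$ in the plane, even if the point set is promised to have a network of constant interference. The proof has two parts. The first is a new lower bound for a classical interval scheduling problem. The second is a planar embedding of that problem in which every shortcut covers a smaller copy of the construction.

\subsection{The Model}

Let $V$ be a set of $n$ points in $\R^d$ and let $G$ be a graph on $V$. The \emph{ball} $B_x$ of $x\in V$ is the smallest closed ball centered at $x$ that contains the neighbours of $x$. The \emph{interference} of $G$ and of $V$ are
\[
  I(G)=\max_{y\in V}|\{x\in V: y\in B_x\}|
  \qquad\text{and}\qquad
  I(V)=\min\{I(G): G\text{ is connected}\}.
\]
In the \emph{asymmetric} model we choose the balls directly, and require that the digraph with an arc from $x$ to each point of $V\cap B_x$ be strongly connected. We write $\vec I(V)$ for the minimum interference in this model. Clearly $\vec I(V)\le I(V)$.

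Input points have rational coordinates written in binary. An algorithm is \emph{quasi-polynomial} if it takes time $2^{(\log L)^{O(1)}}$ on inputs of length $L$, and QP is the class of languages with deterministic quasi-polynomial algorithms. Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for every $\eps\in(0,2/5)$, unless $\mathrm{NP}\subseteq\mathrm{QP}$, no quasi-polynomial algorithm distinguishes between the following cases for large $n$-point sets $V\subset\R^2$:
\begin{enumerate}
\item $\vec I(V)\le I(V)\le C$; and
\item $I(V)\ge\vec I(V)\ge(\log n)^{2/5-\eps}$.
\end{enumerate}
\end{thm}

In particular, neither $I(V)$ nor $\vec I(V)$ can be approximated within $(\log n)^{2/5-\eps}$, in any dimension $d\ge2$.

In \emph{discrete machine minimization}, each job comes with a finite list of time intervals. We must pick one interval for each job. The goal is to minimize the number of machines needed, which is the largest number of picked intervals with a common point. The reduction behind Theorem~\ref{thm:main} passes through this problem.

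\begin{thm}\label{thm:machines}
For every $\eps\in(0,2/3)$, unless $\mathrm{NP}\subseteq\mathrm{QP}$, no quasi-polynomial algorithm distinguishes between the following cases for large instances of discrete machine minimization with $n$ intervals:
\begin{enumerate}
\item one machine suffices; and
\item at least $(\log n)^{2/3-\eps}$ machines are needed.
\end{enumerate}
This holds even if any two intervals are disjoint or nested.
\end{thm}

\subsection{Related Work}

Figure~\ref{fig:related} compares our results with earlier algorithms and lower bounds. Our complexity assumption is stronger than those of the earlier lower bounds.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Ref. & Problem & Statement\\ \hline
\cite{vR05} & $I(V)$, $d=1$ & ratio $O(n^{1/4})$ is achievable\\
\cite{ht08} & $I(V)$, $d=2$ & interference $O(n^{1/2})$ is achievable\\
\cite{ar10} & $I(V)$ & interference $O((I(V)\log n)^2)$ is achievable\\
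see \cite{k12,bbehm14} & $\vec I(V)$, $d=2$ & interference $O(\log n)$ is achievable\\
\cite{b08} & $I(V)$, $d=2$ & ratio below $4/3$ is hard\\
\cite{bbehm14} & $\vec I(V)$, $d=2$ & ratio below $6/5$ is hard\\
Here & $I(V)$ and $\vec I(V)$, $d\ge2$ & ratio $(\log n)^{2/5-\eps}$ is hard\\ \hline
\cite{rt87} & machine minimization & ratio $O(\log n/\log\log n)$ is achievable\\
\cite{cn06} & machine minimization & ratio $o(\log\log n)$ is hard\\
Here & machine minimization & ratio $(\log n)^{2/3-\eps}$ is hard\\ \hline
\end{tabular}
\caption{Earlier and new bounds. Ref.~\cite{b08} does not count a node's own ball.}
\label{fig:related}
\end{figure}

In the plane, the largest possible value of $I(V)$ is $\Theta(n^{1/2})$ \cite{vR05,ht08}. For uniform random points in a square, Devroye and Morin \cite{dm12} place $I(V)$ between $\Omega((\log n)^{1/4})$ and $O((\log n)^{1/3})$ with high probability. A guarantee relative to the optimum comes from linear programming:

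\begin{thm}[Aslanyan and Rolim \cite{ar10}]\label{thm:ar}
A connected graph on $V$ with interference $O((I(V)\log n)^2)$ can be found in polynomial time.
\end{thm}

Theorem~\ref{thm:main} shows that a power of $\log n$ cannot be avoided in Theorem~\ref{thm:ar}, however the bound depends on $I(V)$.

Buchin \cite{b08} and Brise et al.\ \cite{bbehm14} prove NP-hardness in the symmetric and asymmetric models by reductions from Hamiltonian paths in grid graphs. Both rule out an unwanted edge by making it cover a point whose interference is already at the threshold. Our \emph{guards} are a recursive form of this idea.

For discrete machine minimization, the randomized rounding of Raghavan and Thompson \cite{rt87} gives ratio $O(\log n/\log\log n)$. The closest predecessor of Theorem~\ref{thm:machines} is the following.

\begin{thm}[Chuzhoy and Naor \cite{cn06}]
Discrete machine minimization has no polynomial-time algorithm with ratio $o(\log\log n)$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.
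\end{thm}

From that work we take the idea of stacking layers of intervals that represent provers' answers. We also use a variant of Feige's many-prover system \cite{f98}. If each job instead has a length and a single time window, then ratios $O((\log n/\log\log n)^{1/2})$ \cite{cgkn04} and $O((\log n/\log\log n)^{1/3})$ \cite{cube26} are achievable. Theorem~\ref{thm:machines} therefore separates the discrete version from that one.

Section~\ref{sec:geometry} contains the geometric part of the reduction and Section~\ref{sec:scheduling} contains the combinatorial part.

\section{Proof of the Interference Bound (Theorem~\ref{thm:main})}
\label{sec:geometry}

We begin by stating the form of Theorem~\ref{thm:machines} that we need. A \emph{job tree} is a rooted tree whose non-root nodes are partitioned into nonempty sets called \emph{jobs}. Each job has a positive integer \emph{rank}, and ranks strictly increase along every path from the root. A \emph{selection} consists of one node from each job. Its \emph{load} is the largest number of selected nodes on a root-to-leaf path.

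A \emph{formula} is a CNF formula with three distinct variables in each clause. By the PCP theorem \cite{almss98,as98}, there is a constant $\gamma>0$ for which it is NP-hard to distinguish satisfiable formulas from \emph{far} ones, in which every assignment falsifies at least a $\gamma$ fraction of the clauses. The next lemma is proved in Section~\ref{sec:scheduling}.

\begin{lem}\label{lem:gap}
Fix an integer $t\ge1$. Let $\varphi$ be a formula with $N$ clauses, where $N$ is sufficiently large, and let $k=\lceil\log_2N\rceil$. In time $2^{O(k^{3t+5})}$ one can construct a job tree with at most $2^{k^{3t+5}}$ nodes and ranks at most $k^{3t+1}$ such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then some selection has load $1$; and
\item if $\varphi$ is far, then every selection has load at least $k^{2t-1}$.
\end{enumerate}
\end{lem}

Here is the plan for turning a job tree into a point set. We stack several wires from top to bottom, with one gap for each job. A connected network must cross every gap. Each node of a job provides one legal crossing, which creates a disk tangent to the $x$-axis from above. These disks overlap along root-to-leaf paths. Any crossing that avoids creating such a disk covers one of many small copies of the construction, which hang below the axis. That costs only one unit of interference, but the network then faces the same choice inside the covered copy.

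Fix a job tree with $s\ge2$ nodes and ranks at most $K$, and an integer $g\ge1$.

\paragraph{Disks.}
Number the jobs $J_1,\ldots,J_m$ in order of nondecreasing rank. Let $r_{m+1}=1$ and
\[
 r_j=\begin{cases}
 (100s\,r_{j+1})^2 & \text{if $J_j$ is the last job of its rank,}\\
 (100s)^2\,r_{j+1} & \text{otherwise.}
 \end{cases}
\]
Then $r_j\ge10^4s^2r_{j+1}$ and $\log r_1=O(2^Ks\log s)$. For $a\in J_j$, write $r_a=r_j$. If $b$ is a child of a non-root node $a$, then $\sqrt{r_a}\ge100s\,r_b$. We can therefore choose integers $p_a$, from the top of the tree down, so that the intervals $[p_b-r_b,p_b+r_b]$ of the children $b$ of each node $a$ are disjoint and lie in $[p_a,p_a+\sqrt{r_a}]$, or in $[0,3sr_1]$ if $a$ is the root.

Let $v_a=(p_a,r_a)$ and $u_a=(p_a,2r_a)$, and let $D_a$ be the closed disk with center $v_a$ and radius $r_a$. Two properties follow.
\begin{itemize}
\item[(P1)] If neither of two distinct nodes $a,b$ is an ancestor of the other, then $|p_a-p_b|>r_a+r_b$. This applies to any two nodes of one job.
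\item[(P2)] If $b$ is $a$ or a descendant of $a$, then $(p_b,1)\in D_a$, since $r_a+(r_a-1)^2\le r_a^2$.
\end{itemize}

\paragraph{Wires.}
Let $\delta(x)=\min_a|x-p_a|$. For $j\in\{1,\ldots,m+1\}$, define
\[
  f_j(x)=\min\Bigl\{2r_j,\ 10r_j-\Bigl(1+\frac{j-1}{m}\Bigr)\delta(x)\Bigr\}.
\]
These functions are $2$-Lipschitz and decrease with $j$, and $f_j(x)=2r_j$ whenever $\delta(x)\le4r_j$. Let $A_j=\{(x,y):y\ge f_j(x)\}$, and let \emph{curve $j$} be the graph of $f_j$ over $|x|\le15sr_1$.

The \emph{mast} of $a\in J_j$ is the vertical segment from its \emph{foot} $(p_a,2r_{j+1})$, which is on curve $j+1$, up to $v_a$. The point $u_a$ is directly above it, on curve $j$. Let $R=40sr_1$. The \emph{handle} is the vertical segment, at one of the abscissae $p_a$, from curve $1$ up to height $10^4R$. Its top is the \emph{terminal}.

The \emph{wire} $\Gamma_1$ consists of curve $1$ and the handle. The wire $\Gamma_{j+1}$ consists of curve $j+1$ and the masts of $J_j$. Thus $\Gamma_1\cup\cdots\cup\Gamma_j\subseteq A_j$.

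\paragraph{The skeleton.}
For $z=(x,y)$, define the mesh size
\[
   h(z)=\frac{\max\{\delta(x),|y|\}}{10^6m}.
\]
This function is $10^{-6}$-Lipschitz and is positive on the wires. Call $z$ and $z'$ \emph{close} if $\|zz'\|\le100\max\{h(z),h(z')\}$. The mesh sizes of close points differ by less than one percent.

Sample each curve from its left end, moving from a sample $z$ to the point of the curve whose abscissa is larger by $h(z)$, for as long as possible. Sample each mast, and the handle, from its top, moving down by $h(z)$ while staying strictly above the curve it stands on. The \emph{skeleton} $\Sigma$ consists of all the samples and all the points $u_a$.

Join consecutive samples. Also join the lowest sample of each mast and of the handle, and each $u_a$ that is not a sample, to the nearest curve sample of the same wire. These \emph{short edges} connect the skeleton points of each wire, and every short edge at $z$ has length at most $4h(z)$. Call the disk of radius $4h(z)$ about $z\in\Sigma$ a \emph{short disk}.

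On a curve, $h\ge\max\{\delta,1\}/(10^6m)$. Counting separately in each dyadic range of $\delta$ gives $O(ms\log R)$ samples per curve. Each vertical segment has $O(m\log R)$ samples. Hence $|\Sigma|\le(s2^K)^{O(1)}$. Each sampling step adds $O(\log s)$ bits to the denominators, so $\Sigma$ can be computed in time $(s2^K)^{O(1)}$.

\paragraph{Guards.}
Define the \emph{core} $[-R,R]^2$ and the \emph{box} $[-100R,100R]\times[-100R,10100R]$. A \emph{site} is a curve sample strictly below the $x$-axis.

Let $V_0=\Sigma$. To obtain $V_{i+1}$, start with $\Sigma$ and, for each site $z$, add a copy of $V_i$ that is scaled by $20h(z)/(10^4R)$ and translated so that its terminal is $z$. This copy is the \emph{guard} at $z$. Its box and core are the images of the box and core. With $h=h(z)$, they lie in
\begin{equation}\label{eq:box}
 z+[-h/4,h/4]\times[-21h,h/4]
 \quad\text{and}\quad
 z+[-h/4,h/4]\times[-21h,-19h],
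\end{equation}
respectively. In particular, the whole box is within distance $22h(z)$ of $z$.

Our point set is $V=V_g$. It has $(s2^K)^{O(g)}$ points and can be written down in time $(s2^K)^{O(g)}$. The next lemma collects the geometric facts we need.

\begin{lem}\label{lem:geometry}
Let $j\in\{1,\ldots,m\}$.
\begin{enumerate}
\item Every $w\in\Gamma_{j+1}$ is at distance at least $\max\{r_j/3,\,10^4h(w)\}$ from $A_j$.
\item Every point of the plane lies in $O(1)$ short disks.
\item The boxes of the guards are disjoint, lie in the core, and contain no point of $\Sigma$ except their own sites. The cores of the guards lie strictly below the $x$-axis and meet no short disk.
\item If $w$ is on curve $j+1$, then the disk of radius $r_j/200+30h(w)$ about $w$ contains the boxes of two guards.
\end{enumerate}
\end{lem}

\begin{proof}
For Part~1, let $w=(x,y)$. Since $f_j$ is $2$-Lipschitz, the distance from $w$ to $A_j$ is at least $(f_j(x)-y)/\sqrt5$. It is therefore enough to show that
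\[
  f_j(x)-y\ge r_j
  \qquad\text{and}\qquad
  f_j(x)-y\ge\max\{\delta(x),|y|\}/(17m).
\]
We have $y\le r_j$ on $\Gamma_{j+1}$, and $|y|\le2r_{j+1}+2\delta(x)$ on curve $j+1$. If $f_j(x)=2r_j$, then $\delta(x)\le8r_j$ and $|y|\le17r_j$, so both inequalities hold. Otherwise $w$ is not on a mast, and
\[
  f_j(x)-y\ge10(r_j-r_{j+1})+\delta(x)/m\ge9r_j+\delta(x)/m,
\]
so they hold again.

By Part~1, points on different wires are never close. By (P1), neither are points on different masts of one wire, nor two points $u_a,u_b$ of one wire. The centers of the short disks through a given point are pairwise close. They therefore consist of samples from one curve, samples from one vertical segment, and at most one $u_a$. The spacing of the samples now gives Part~2.

For Part~3, let $z=(x,y)$ be a site. Then $|x|\le15sr_1$ and $|y|\le2\delta(x)\le36sr_1$, so the box at $z$ lies in the core. Also $\delta(x)\ge10^5h(z)$, so $z$ is not close to a point of a mast or the handle, or to any $u_a$. If the box at $z$ meets the box or the short disk of another point $z'\in\Sigma$, then $z$ and $z'$ are close, so they are samples of the same curve. Their abscissae differ by at least $0.99\max\{h(z),h(z')\}$. By \eqref{eq:box}, the box at $z$ thus contains neither $z'$ nor any point of the box at $z'$. The core at $z$ is below the axis and is at distance at least $18.5h(z)/\sqrt5>8h(z)$ from the curve, so it misses the short disk of $z'$.

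For Part~4, let $r=r_{j+1}$. The set $\{x:\delta(x)<12r\}$ has length at most $24sr$. Hence curve $j+1$ has a point $w'=(x',y')$ with $\delta(x')\ge12r$ whose abscissa is within $30sr$ of that of $w$. Then $\|ww'\|\le68sr$ and $y'\le-\delta(x')/6<-5h(w')$. At least two samples of the curve are within distance $5h(w')$ of $w'$. Both are sites, and their boxes are within distance $30h(w')$ of $w'$. These boxes are therefore within $70sr+30h(w)\le r_j/200+30h(w)$ of $w$.
\end{proof}

We first show that a good selection gives a good network.

\begin{lem}\label{lem:yes}
If some selection has load $1$, then $I(V)\le C$ for an absolute constant $C$.
\end{lem}

\begin{proof}
Let $G_\Sigma$ consist of the short edges and the edge $u_av_a$ for each selected node $a$. The edge selected for $J_j$ joins $\Gamma_j$ to $\Gamma_{j+1}$, so $G_\Sigma$ is connected.

The balls of $u_a$ and $v_a$ lie in $[p_a-r_a,p_a+r_a]\times[0,3r_a]$. By (P1), these rectangles are disjoint for distinct selected nodes. Every other ball lies in a short disk. Thus, by Lemma~\ref{lem:geometry}, the balls of $G_\Sigma$ cover each point of the plane $O(1)$ times, lie in the box, and miss the cores of the guards.

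Let $G$ be the union of the copies of $G_\Sigma$ over all copies of $\Sigma$ in $V$. It is connected, and each of its balls is a ball of one of these copies. Two copies have disjoint boxes unless one descends from the other. Moreover, the balls of a copy miss the cores of its guards, and those cores contain the boxes of all later generations. So each point of the plane is covered by balls from at most two copies.
\end{proof}

The converse holds even in the asymmetric model.

\begin{lem}\label{lem:no}
If every selection has load at least $g$, then $\vec I(V)\ge g/6$.
\end{lem}

\begin{proof}
Fix balls $B_x$, $x\in V$, whose digraph is strongly connected. We prove the following by induction on $i\le g$: \emph{for each copy $Q$ of $V_i$ in the construction, some point in the box of $Q$ lies in at least $i$ balls with centers in $Q$.}

This is trivial for $i=0$. Let $i\ge1$ and use the coordinates of $Q$. If a ball centered in $Q$ contains the boxes of two guards of $Q$, then one of these guards does not contain its center. Applying the inductive hypothesis to that guard proves the claim. So assume that
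\begin{equation}\label{eq:legal}
 \text{no ball centered in $Q$ contains the boxes of two guards of $Q$.}
\end{equation}

Fix a job $J_j$. Let $L$ consist of the skeleton points of $Q$ on $\Gamma_{j+1},\ldots,\Gamma_{m+1}$, together with their guards. By strong connectivity, there are $w\in L$ and $z\in V\setminus L$ with $z\in B_w$. Let $\rho$ be the radius of $B_w$.

Repeated use of Part~3 of Lemma~\ref{lem:geometry} shows that the box of $Q$ contains no point of $V\setminus Q$. Since $w$ is in the core, $z\notin Q$ would make $B_w$ contain the whole core, contrary to \eqref{eq:legal}. So $z\in Q$.

Let $w_0$ be the site of the guard of $Q$ that contains $w$, or $w$ itself if there is no such guard. Define $z_0$ in the same way, and let $\Delta=\|w_0z_0\|$. Then $w_0\in\Gamma_{l+1}$ for some $l\ge j$, and $z_0\in A_j\subseteq A_l$. Part~1 of Lemma~\ref{lem:geometry} and the Lipschitz property of $h$ give
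\[
  \Delta\ge\max\{r_l/3,\,10^4h(w_0)\}
  \qquad\text{and}\qquad
  \rho\ge\Delta-22h(w_0)-22h(z_0)\ge0.99\Delta.
\]
In particular, $B_w$ contains the disk of radius $\Delta/2$ about $w_0$. If $w_0$ were on curve $l+1$, then Part~4 of Lemma~\ref{lem:geometry} would contradict \eqref{eq:legal}. Hence $w=w_0=(p_a,y)$ is on the mast of some $a\in J_l$.

Applying Part~4 to the foot of this mast shows that $\rho<2r_l$, and so $\Delta<3r_l$. The abscissa of $z_0$ is therefore within $4r_j$ of $p_a$, where $f_j$ equals $2r_j$. So the height of $z_0$ is at least $2r_j$ and less than $4r_l$, which forces $l=j$. It also shows that $z_0$ is not a site, so $z=z_0$ and
\[
  \rho\ge2r_j-y=r_j+\|wv_a\|.
\]
Thus $B_w\supseteq D_a$.

We have found, in each job, a node $a$ such that a ball centered on the mast of $a$ contains $D_a$. These nodes form a selection, so $g$ of them lie on one root-to-leaf path. By (P2), the corresponding $g\ge i$ balls have a common point in the box. Their centers lie on different masts. This completes the induction.

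Hence some $x\in\R^2$ lies in $g$ balls. We finish with the standard cone argument. One of six cones of angle $\pi/3$ with apex $x$ contains at least $g/6$ of their centers. Let $y$ be the nearest of these centers to $x$. Each of these centers $z$ satisfies $\|zy\|\le\|zx\|$, so its ball contains $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t$ so that $(2t-1)/(5t+4)>2/5-\eps$. Apply the construction to the job tree of Lemma~\ref{lem:gap}, with $g=k^{2t-1}$. The time taken and the number $n$ of points are at most
\[
  (s2^K)^{O(g)}+2^{O(k^{3t+5})}=2^{O(k^{5t+4})},
\]
which is quasi-polynomial in $N$. Also $n\ge2^g$, so $n$ is large when $N$ is. If $\varphi$ is satisfiable, then $I(V)\le C$ by Lemma~\ref{lem:yes}. If $\varphi$ is far and $N$ is large, then Lemma~\ref{lem:no} gives $\vec I(V)\ge k^{2t-1}/6\ge(\log n)^{2/5-\eps}$. A quasi-polynomial algorithm that distinguishes these cases would therefore put NP in QP.
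\end{proof}

\section{Proof of the Scheduling Bound (Theorem~\ref{thm:machines})}
\label{sec:scheduling}

We now prove Lemma~\ref{lem:gap}. Our job tree will contain every job of a certain form that has a short description. This makes the satisfiable case immediate. When $\varphi$ is far, we treat a selection as an opponent who is handed a list of paths and must extend one of them. We force a long path while keeping all descriptions short. Randomness is used only in the analysis.

A \emph{label} is an assignment to a set of variables, its \emph{domain}, that satisfies every clause whose variables all lie in the domain. Two labels are \emph{compatible} if they agree on their common variables. A full assignment $\sigma$ \emph{matches} a label if it extends it.

Every non-root node will carry a label. We say that $\sigma$ \emph{hits} a set of nodes if it matches one of their labels, and that it \emph{misses} the set otherwise. Let $\pth(a)$ be the set of non-root nodes on the path from the root to $a$, including $a$. A \emph{front} is a sequence $F=(a_1,\ldots,a_p)$ of nodes, possibly with repetitions, such that every full assignment misses $\pth(a_i)$ for at least one $i$.

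For integers $W$, $w$ and $b$, we build the job tree $\U(W,w,b)$ as follows. Each node $a$ has a \emph{history} $H(a)$, and we write $H(F)=\bigcup_iH(a_i)$. Start with a root whose history is empty, and apply the following rule once to every pair $(F,q)$ that becomes eligible.
\begin{quote}
Let $F=(a_1,\ldots,a_p)$ be a front of existing nodes with $p\le w$ and $|H(F)|<W$, and let $q$ be a set of at most $b$ variables. Create a job $(F,q)$ of rank $|H(F)|+1$. For each $i\le p$ and each label $\alpha$ with domain $q$, this job has a new node $v=(F,q,i,\alpha)$, with parent $a_i$, label $\alpha$, and history $H(F)\cup\{v\}$.
\end{quote}
The rank of a node's job equals the size of the node's history, so ranks increase along paths. Note that $u\in H(v)$ implies $H(u)\subseteq H(v)$. Until the proof of Lemma~\ref{lem:gap}, we assume that every set $q$ that arises has a label, so that no job is empty.

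\begin{lem}\label{lem:complete}
If $\varphi$ is satisfiable, then $\U(W,w,b)$ has a selection of load $1$.
\end{lem}

\begin{proof}
Let $\sigma$ satisfy $\varphi$. From the job $(F,q)$, select $(F,q,i,\sigma|_q)$, where $\sigma$ misses $\pth(a_i)$. Then $\sigma$ matches the label of each selected node and of none of its proper ancestors.
\end{proof}

Given a selection, call a node \emph{reached} if every node of its history is selected. We say that $(W,w,b)$ \emph{forces} $T$ if every selection of $\U(W,w,b)$ has a reached node $a$ with $|\pth(a)|\ge T$. In that case every selection has load at least $T$. The triple $(1,1,0)$ forces $1$.

The next lemma says that a forcing strategy can be played on top of any front, and that it then behaves like a single large job.

\begin{lem}\label{lem:substitute}
Suppose that $(W,w,b)$ forces $T$. Fix a selection $S$ of $\U'=\U(W',w',b')$, a front $F=(a_1,\ldots,a_p)$ of reached nodes, and a set $q$ of variables, with
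\[
  |H(F)|+W\le W',\qquad pw\le w',\qquad |q|+b\le b'.
\]
Then some $a_i$ has a reached descendant $v$ such that $|H(v)\setminus H(F)|\le W$ and $\pth(v)\setminus\pth(a_i)$ consists of exactly $\lceil T/p\rceil$ nodes, each having a label whose domain contains $q$.
\end{lem}

\begin{proof}
We use $S$ to define a selection $S^*$ of $\U=\U(W,w,b)$, in order of rank. At the same time, we assign to each $S^*$-reached node $u$ a sequence $\Phi(u)=(\Phi_1(u),\ldots,\Phi_p(u))$ of $S$-reached nodes and, if $u$ is not the root, an $S$-reached node $\iota(u)$. They will satisfy the following conditions.
\begin{enumerate}
\item[(a)] $\Phi_i(u)$ is $a_i$ or a descendant of $a_i$. The sets $\pth(\Phi_i(u))\setminus\pth(a_i)$ lie in $\iota(\pth(u))$, and their sizes add up to $|\pth(u)|$.
\item[(b)] $H(\Phi(u))\subseteq H(F)\cup\iota(H(u))$.
\item[(c)] The label of $\iota(u)$ extends the label of $u$, and its domain contains $q$.
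\end{enumerate}
For the root, let $\Phi=F$.

Consider a job $(E,e)$ of $\U$, where $E=(u_1,\ldots,u_l)$. If some $u_j$ is not reached, let $S^*$ choose arbitrarily. Otherwise, let $E'$ be the concatenation of $\Phi(u_1),\ldots,\Phi(u_l)$. Any assignment misses some $\pth(a_i)$ and some $\pth(u_j)$. By (a) and (c), it then misses $\pth(\Phi_i(u_j))$. So $E'$ is a front. By (b), $|H(E')|\le|H(F)|+|H(E)|<W'$. Hence $(E',e\cup q)$ is a job of $\U'$.

Suppose that, from this job, $S$ selects the node $v'$ with label $\alpha$ at the position of $\Phi_i(u_j)$. Let $S^*$ select $u=(E,e,j,\alpha|_e)$. Set $\iota(u)=v'$, and obtain $\Phi(u)$ from $\Phi(u_j)$ by replacing its $i$th entry with $v'$. Conditions (a)--(c) are preserved.

By hypothesis, some $S^*$-reached node $u$ has $|\pth(u)|\ge T$. By (a), some $\Phi_i(u)$ is at least $\lceil T/p\rceil$ levels below $a_i$. Let $v$ be the node on its path exactly that many levels below $a_i$. Conditions (b) and (c), together with $|H(u)|\le W$, give the remaining claims.
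\end{proof}

We use the hypothesis that $\varphi$ is far only to obtain incompatible labels. A \emph{challenge} $r$ is a list of $\ell$ independent pairs $(C_j,z_j)$, where $C_j$ is a uniform clause and $z_j$ is a uniform variable of $C_j$. A \emph{mask} is a uniform vector $\mu\in\{0,1\}^\ell$. Let $Q(r,\mu)$ consist of the variables of $C_j$ for each $j$ with $\mu_j=1$, and of $z_j$ for each $j$ with $\mu_j=0$. The following is a version of the soundness of Feige's system \cite{f98}, with random masks in place of codewords.

\begin{lem}\label{lem:raz}
There is a constant $c>0$ with the following property. Let $\varphi$ be far. Let $A$ and $A'$ each map every set $Q$ of at most $3\ell$ variables to a list of at most $T$ labels whose domains contain $Q$. For independent $r$, $\mu$ and $\mu'$, the probability that a label in $A(Q(r,\mu))$ is compatible with a label in $A'(Q(r,\mu'))$ is at most $T^22^{-c\ell}$.
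\end{lem}

\begin{proof}
Consider the following two-prover game. The verifier draws one pair $(C_1,z_1)$ and sends each prover either $C_1$ or $z_1$, according to independent fair coins. A prover answers with a satisfying assignment of the clause or a value of the variable. The provers win if their answers agree on all common variables.

With probability $1/4$, the first prover gets the clause and the second gets the variable. The second prover's answers to variables falsify at least a $\gamma$ fraction of the clauses. So the value of the game is at most $1-\gamma/12$.

By Raz's theorem \cite{r98}, if a game has value at most $1-\eta$ and at most eight answers per question, then its $\ell$-fold parallel repetition has value at most $2^{-c\ell}$, where $c=c(\eta)>0$. Fixing one list position for $A$ and one for $A'$ gives strategies for the repeated game, which win whenever the two labels exist and are compatible. A union bound over the $T^2$ pairs of positions completes the proof.
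\end{proof}

We come to the main step. Up to logarithmic factors, it multiplies the forced length by $k^2$ and the history size by $k^3$. The number of variables per label increases only additively.

The idea is to maintain $4k$ paths for $k$ epochs. In one epoch, a typical path is extended about $k$ times, and yet any assignment hits the new part of at most one path. To arrange this, we grow a very large population of alternative continuations of each path and discard almost all of them. Discarded continuations cost nothing, except for a few helpers, because they do not appear in the histories of the survivors.

\begin{lem}\label{lem:amplify}
Let $\varphi$ be far, let $k\ge4$, and suppose that $(W,w,b)$ forces the positive integer $T$. Let $p=2\lceil\log_2(10k^3T)\rceil$. Then, for some $\ell=O(k\log(kT))$ that depends only on $k$ and $T$,
\[
  (3pk^3W,\ pw,\ b+3k^2\ell)\quad\text{forces}\quad\bigl\lceil k^2T/(8p^2)\bigr\rceil.
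\]
\end{lem}

\begin{proof}
Let $m=4k$ and $\Lambda=300p^2m^2T$, and let $\ell$ be the least integer such that
\begin{equation}\label{eq:ell}
  (m\Lambda^k)^2\,T^2\,2^{-c\ell}\le1/(4p).
\end{equation}
Fix a selection of $\U(3pk^3W,pw,b+3k^2\ell)$. Consider any front $F$ of $p$ reached nodes with $|H(F)|\le(3pk^3-1)W$, and any set $q$ of at most $3k^2\ell$ variables. For each such pair, fix one outcome $(i,v)$ of Lemma~\ref{lem:substitute} and call it the \emph{response} to $(F,q)$.

The \emph{block} of this response is $\pth(v)\setminus\pth(a_i)$. The \emph{tags} of the block are the restrictions of its labels to $q$. There are at most $T$ of them, and an assignment that hits the block matches one of them. The \emph{cost set} of the block is $H(v)\setminus H(F)$, which has at most $W$ nodes.

\medskip\noindent\emph{The process.}
We maintain $m$ \emph{columns}. Each column has a current node, initially the root. There are $k$ epochs of $k$ steps each.

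At the start of an epoch, each column receives $\Lambda^k$ distinct \emph{members}. A member has a \emph{tip}, initially the current node of its column. In a step, a member may be extended by a block that hangs from its tip, in which case the last node of the block becomes its tip. The blocks and tags of a member are those it acquired in the current epoch. Each step ends by discarding all but a $1/\Lambda$ fraction of the members of each column.

At the end of the epoch, each column has one member left. The column adds that member's blocks and tags to its own, and takes that member's tip as its current node. All current nodes and tips are reached.

We also keep a growing set $X$ of variables, initially empty, and maintain two invariants between steps.
\begin{itemize}
\item[(I1)] The domain of every tag lies in $X$, and contains the value that $X$ had at the start of the step in which the tag was acquired.
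\item[(I2)] Tags of distinct members are incompatible.
\end{itemize}

In each step we choose $p-1$ members, called \emph{helpers}. Every block acquired in that step is the response to a front made of the tips of the helpers and of the member being extended. Each step adds at most $3\ell$ variables to $X$.

\medskip\noindent\emph{Histories stay small.}
Call a block \emph{public} if it belongs to a column, or if it belonged to a helper when that helper was chosen. There are at most $mk^2+k^2\cdot pk=(4+p)k^3$ public blocks. By induction on the steps, the history of a member's tip is covered by the cost sets of its own blocks and of the public blocks. The tips of any $p$ members therefore have a joint history of size at most
\[
  \bigl((4+p)k^3+pk\bigr)W\le(3pk^3-1)W.
\]
So responses are defined whenever these tips form a front.

We now describe one step. Let $M$ be the current number of members in each column.

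\medskip\noindent\emph{At least half of all tuples give fronts.}
For a full assignment $\sigma$, let $Z(\sigma)$ be the set of columns that have a tag, from a completed epoch, that $\sigma$ matches. By (I2), each epoch contributes at most one column, so $|Z(\sigma)|\le k=m/4$.

If $Z(\sigma)$ is nonempty, take a matched column tag from the latest possible epoch. By (I1), this tag determines which tags of earlier epochs are matched. Together with its column and epoch, it thus determines $Z(\sigma)$. Hence $Z(\sigma)$ takes at most $1+mk^2T\le5k^3T$ different values.

Call a $p$-tuple of members \emph{good} if, for every $\sigma$, it contains two distinct members whose columns are outside $Z(\sigma)$. By (I2), $\sigma$ matches tags of at most one of these two members, so it misses the entire path to the tip of the other. The tips of a good tuple therefore form a front.

Split a uniformly random $p$-tuple into $p/2$ pairs. For a fixed value of $Z(\sigma)$, each pair independently consists of two distinct members outside it with probability at least $9/16-1/(mM)\ge1/2$. So the tuple is good with probability at least $1-5k^3T\,2^{-p/2}\ge1/2$.

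\medskip\noindent\emph{Choosing the helpers.}
Draw a random tuple, a challenge $r$ and a mask $\mu$. If the tuple is good, consider the response to its tips and the set $X\cup Q(r,\mu)$. For some $i$, with probability at least $1/(2p)$, the tuple is good and this response has index $i$. By averaging, we can fix the other $p-1$ entries of the tuple so that this probability remains at least $1/(2p)$. These entries are the helpers.

Say that a member $x$ \emph{advances} under $(r,\mu)$ if this event occurs when $x$ is placed in position $i$. The tags of the resulting block are the \emph{new tags} of $x$. For fixed $x$, whether $x$ advances and what its new tags are depend only on $Q(r,\mu)$.

\medskip\noindent\emph{Choosing the challenge.}
Now draw one challenge $r$, and an independent mask for each member. The expected fraction of members that advance is at least $1/(2p)$. By Lemma~\ref{lem:raz} and \eqref{eq:ell}, the probability that two distinct members receive compatible new tags is at most $1/(4p)$. We can therefore fix an outcome in which no two distinct members do, and in which at least a $1/(4p)$ fraction of all members advance.

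Call a column \emph{active} if at least $M/(8p)$ of its members advance. At least $m/(8p)$ columns are active. The \emph{candidates} of an active column are its advancing members, extended by their new blocks. The candidates of any other column are all its members, left unchanged and without new tags.

\medskip\noindent\emph{Discarding members.}
It remains to make new tags incompatible with the old tags of other members. Draw an arc from a candidate $x$ to another candidate $y$ if a new tag of $x$ is compatible with an old tag of $y$. The domain of a new tag contains $X$, so a new tag extends every old tag with which it is compatible. By (I2), all those old tags belong to one member. Hence every out-degree is at most $T$, and there are at most $mMT$ arcs.

Delete the candidates of in-degree more than $16pmT$. There are at most $M/(16p)$ of them, so each column retains at least $M/(16p)$ candidates. Now greedily pick $M/\Lambda$ candidates from each column, with no arc between any two picks. Each pick excludes at most $16pmT+T+1\le18pmT$ candidates, and
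\[
   \frac{mM}{\Lambda}\cdot18pmT<\frac{M}{16p},
\]
so no column runs out. Keep only the picked members, and add to $X$ all the variables of the clauses in $r$. Both invariants hold again, and the step is complete.

\medskip\noindent\emph{Conclusion.}
In each of the $k^2$ steps, there are at least $m/(8p)$ columns in which every surviving member gains a block. So some column ends with at least $k^2/(8p)$ blocks, each of at least $T/p$ nodes. Its current node is reached and has a path of at least $k^2T/(8p^2)$ nodes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Start with the triple $(1,1,0)$ and $T=1$, and apply the change of parameters in Lemma~\ref{lem:amplify} $t$ times. Throughout, $T\le k^{2t}$, so $p=O(\log k)$ and $\ell=O(k\log k)$, with constants that depend on $t$. The final parameters satisfy
\[
  T\ge\frac{k^{2t}}{(\log k)^{O(1)}},\qquad
  W\le k^{3t}(\log k)^{O(1)},\qquad
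  w\le(\log k)^{O(1)},\qquad
  b=O(k^3\log k).
\]
For large $N$, we have $T\ge k^{2t-1}$ and $W\le k^{3t+1}$.

First check, in time $N^{O(b)}$, that every set of at most $b$ variables has a label. If not, then $\varphi$ is unsatisfiable, and we output a path of $k^{2t-1}$ one-node jobs. Otherwise, we output $\U(W,w,b)$. Its ranks are at most $W$, and Lemmas~\ref{lem:complete} and \ref{lem:amplify} give the two claims about loads.

A node can be described by listing its history in order of rank. Each of the at most $W$ entries consists of at most $w$ pointers to earlier entries or to the root, an index, and a label. This takes
\[
  O\bigl(W(w\log W+b\log N)\bigr)\le k^{3t+4}(\log k)^{O(1)}
\]
bits, so there are at most $2^{k^{3t+5}}$ nodes for large $N$. Each front condition in a description can be checked by trying all assignments to the at most $Wb$ variables involved. Enumerating the descriptions therefore constructs the tree in time $2^{O(k^{3t+5})}$.
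\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machines}]
Take the job tree of Lemma~\ref{lem:gap}. Give each non-root node the interval between the times at which a depth-first traversal enters and leaves it. Two intervals are nested if one node is an ancestor of the other, and are disjoint otherwise. So the load of a selection is the number of machines it needs. The number of intervals satisfies $\log_2n\le k^{3t+5}$, and the gap is $1$ versus $k^{2t-1}$. Choose $t$ so that $(2t-1)/(3t+5)>2/3-\eps$.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
Assume that $\mathrm{NP}\not\subseteq\mathrm{QP}$. For planar point sets with $I(V)\le C$, the best interference that an efficient algorithm can guarantee is $(\log n)^{\Theta(1)}$: Theorems~\ref{thm:main} and \ref{thm:ar} put the exponent between $2/5$ and $2$. In the asymmetric model, the best approximation ratio has an exponent between $2/5$ and $1$. For discrete machine minimization, the exponent is between $2/3$ and $1$.

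\paragraph{Open Problem.}
We have not determined any of these exponents. The value $2/3$ comes from the trade-off in Lemma~\ref{lem:amplify}, where a factor $k^2$ in load costs a factor $k^3$ in history. The guards multiply $\log n$ by the gap, and so turn an exponent $\beta$ into $\beta/(1+\beta)$. This embedding therefore cannot give an exponent above $1/2$. Can interference in the plane be approximated within $O((\log n)^{1/2})$?

\paragraph{Unit Disk Graphs.}
Some of the references allow only edges of length at most $1$. Scaling $V$ to have diameter at most $1$ shows that Theorem~\ref{thm:main} also holds in that model.

\paragraph{Bounded Spread.}
Our construction uses a separate scale for each job, so the ratio between the largest and smallest distances in $V$ is not polynomially bounded. When that ratio is polynomial in $n$, interference $O(\log n)$ is always achievable \cite{ht08}. Our proof does not show whether such point sets are easier to approximate.

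\begin{thebibliography}{99}

\bibitem{almss98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem{as98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
\emph{J. ACM}, 45(1):70--122, 1998.

\bibitem{ar10}
H.~Aslanyan and J.~Rolim.
Interference minimization in wireless networks.
In \emph{Proc.\ IEEE/IFIP EUC}, 2010. See also arXiv:1107.4222.

\bibitem{bp06}
D.~Bil\`o and G.~Proietti.
On the complexity of minimizing interference in ad-hoc and sensor networks.
In \emph{Proc.\ ALGOSENSORS}, LNCS 4240, pages 13--24, 2006.

\bibitem{bbehm14}
Y.~Brise, K.~Buchin, D.~Eversmann, M.~Hoffmann, and W.~Mulzer.
Interference minimization in asymmetric sensor networks.
arXiv:1406.7753, 2014.

\bibitem{b08}
K.~Buchin.
Minimizing the maximum interference is hard.
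arXiv:0802.2134, 2008.

\bibitem{cgkn04}
J.~Chuzhoy, S.~Guha, S.~Khanna, and J.~Naor.
Machine minimization for scheduling jobs with interval constraints.
In \emph{Proc.\ FOCS}, 2004.

\bibitem{cn06}
J.~Chuzhoy and J.~Naor.
New hardness results for congestion minimization and machine scheduling.
\emph{J. ACM}, 53(5):707--721, 2006. Preliminary version in STOC 2004.

\bibitem{cube26}
A cube-root approximation bound for nonpreemptive machine minimization.
arXiv:2612.14259, 2026.

\bibitem{dm12}
L.~Devroye and P.~Morin.
A note on interference in random networks.
arXiv:1202.5945, 2012.

\bibitem{f98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM}, 45(4):634--652, 1998.

\bibitem{ht08}
M.~M. Halld\'orsson and T.~Tokuyama.
Minimizing interference of a wireless ad-hoc network in a plane.
\emph{Theoret.\ Comput.\ Sci.}, 402(1):29--42, 2008.

\bibitem{k12}
M.~Korman.
Minimizing interference in ad-hoc networks with bounded communication radius.
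arXiv:1102.2785, 2011.

\bibitem{lrw08}
T.~Locher, P.~von Rickenbach, and R.~Wattenhofer.
Sensor networks continue to puzzle: Selected open problems.
In \emph{Proc.\ ICDCN}, 2008.

\bibitem{rt87}
P.~Raghavan and C.~D. Thompson.
Randomized rounding: A technique for provably good algorithms and algorithmic proofs.
\emph{Combinatorica}, 7(4):365--374, 1987.

\bibitem{r98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM J. Comput.}, 27(3):763--803, 1998.

\bibitem{vR05}
P.~von Rickenbach, S.~Schmid, R.~Wattenhofer, and A.~Zollinger.
A robust interference model for wireless ad-hoc networks.
In \emph{Proc.\ WMAN}, 2005.

\end{thebibliography}

\end{document}
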